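\documentclass{amsart}
\usepackage{mathtools, amsthm, amsfonts, amssymb, enumitem}
\setenumerate{label={\normalfont(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KU}{\widetilde{KU}}

\begin{document}

\title[Kac--Moody groups, Anick spaces and loop structures]{Rank two Kac--Moody groups, Anick spaces and loop structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P35, 55P15, 55P45, 57T20}
\keywords{Anick space, Kac--Moody group, homotopy decomposition, loop space}

\begin{abstract}
Let $K$ be a simply connected Kac--Moody group of rank two and infinite type, and let $p$ be an odd prime. The quotient of $K$ by a suitable root subgroup $S^3$ has the mod $p$ homology of an Anick space $T^{2k+1}(p^r)$, and Kitchloo conjectured that the two spaces are $p$-locally homotopy equivalent. Theriault and Wu proved a looped form of this for some of the groups. We settle the conjecture for all $p\ge5$: it fails, even stably, for two explicit families of groups, and it holds without looping for all the others. At every odd prime we determine when $K\simeq S^3\times T^{2k+1}(p^r)$. As an application of the method, we show for $n\ge2$ that $T^{2n+1}(p^r)$ is a loop space if and only if $n$ divides $p-1$, or $r=1$ and $n$ divides $p(p-1)$.
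\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, spaces are $p$-local, $\nu$ is the $p$-adic valuation, and (co)homology has coefficients in $\F_p$ unless others are shown. Anick's space $T^{2n+1}(p^r)$ lies in a homotopy fibration sequence
\begin{equation}\label{anick}
\Omega^2S^{2n+1}\stackrel{\varphi}{\longrightarrow}S^{2n-1}\longrightarrow T^{2n+1}(p^r)\longrightarrow\Omega S^{2n+1}
\end{equation}
in which $\varphi$, followed by the double suspension $E^2$, is the $p^r$-th power map. Such a sequence was predicted by the work of Cohen, Moore and Neisendorfer on exponents. It was built by Anick \cite{An} for $p\ge5$ and by Gray and Theriault \cite{GT} for all odd primes. Both constructions are inductive, and few Anick spaces have been identified with spaces of independent origin. The best known example is Selick's equivalence $T^{2p+1}(p)\simeq\Omega S^3\langle3\rangle$ \cite{S2}.

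Kitchloo \cite{K1,K2} found a large supply of candidates. Let $a,b$ be positive integers with $ab\ge4$, and let $K=K(a,b)$ be the simply connected unitary Kac--Moody group with Cartan matrix $\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$. Number the simple roots so that $\nu(a)\le\nu(b)$, let $S^3\subset K$ be the root subgroup of the first one, and put $X=K/S^3$. Kitchloo showed that the Pontryagin ring of $K$ is
\begin{equation}\label{HK}
H_*(K)\cong\Lambda(z_3,u_{2k-1})\otimes\F_p[v_{2k}],\qquad\beta^{(r)}v=u,
\end{equation}
for integers $k\ge2$ and $r\ge1$ depending on $a$, $b$ and $p$. Here $k=2$ if $p$ divides both $a$ and $b$, $k=2p$ if $p$ divides exactly one of them, and $k=p$ if $ab\equiv4\pmod p$. Otherwise $k$ is the multiplicative order of a root of $t^2-(ab-2)t+1$ in $\F_{p^2}$, and so divides $p-1$ or $p+1$.

The class $z_3$ is carried by $S^3$, so $X$ has the homology of $T^{2k+1}(p^r)$. Kitchloo conjectured (see \cite{TW}) that
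\[ X\simeq T^{2k+1}(p^r), \]
so that Anick's fibration would be carried by a homogeneous space. Theriault and Wu \cite{TW} obtained this after looping, in the form $\Omega K\simeq\Omega S^3\times\Omega T^{2k+1}(p^r)$, for $p\ge5$ and a restricted family of the groups. We remove the loop, and find that the conjecture has exceptions. Call $K$ \emph{exceptional} at $p$ if
\[ k=p+1,\qquad\text{or}\qquad k=2p\ \text{ and }\ p^2\nmid ab. \]

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $K$, $X$, $k$, $r$ be as above.
\begin{enumerate}
\item There is a homotopy equivalence $K\simeq S^3\times T^{2k+1}(p^r)$ if and only if $K$ is not exceptional. In that case $X\simeq T^{2k+1}(p^r)$.
\item If $K$ is exceptional and $r=1$, then $X$ is not even stably homotopy equivalent to $T^{2k+1}(p)$.
\item If $K$ is exceptional, $r\ge2$ and $p\ge5$, then $X\simeq T^{2k+1}(p^r)$.
\end{enumerate}
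\end{theorem}

Thus for $p\ge5$ Kitchloo's conjecture fails precisely for the exceptional groups with $r=1$. For instance, $K(2,p)$ is a counterexample at every odd prime $p$, and $K(2,4)$ is a counterexample at $p=5$ with $k=p+1$. At $p=3$ the theorem decides the conjecture unless $ab\equiv2$ or $3\pmod9$, and we leave these two cases open.

\begin{corollary}\label{cor}
Two groups which are not exceptional at $p$ are $p$-locally homotopy equivalent if and only if they have the same $k$ and $r$. If $p\ge5$, the $p$-torsion in the homotopy groups of such a group has exponent exactly $p^r$.
\end{corollary}

Our method comes from Amelotte's decomposition of $\Omega S^{2p^j+1}\{p\}$ \cite{Am}, which in turn develops an argument of Theriault \cite{T}. There a map is defined on the bottom Moore space, extended over an Anick space using an exponent for the target, and shown to give an equivalence by atomicity. The extension lemma used in \cite{Am}, due to \cite{AG,GT}, requires the source to be an Anick space already. We prove a version in which the source is only required to have the right cohomology ring and enough spherical classes after one suspension. This turns the argument into a recognition theorem for Anick spaces (Theorem \ref{recognition}).

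In \cite{Am} the decomposition is used to show that certain Anick spaces are homotopy associative. The recognition theorem lets us decide which ones are loop spaces.

\begin{theorem}\label{loop}
Let $p$ be an odd prime, $n\ge2$ and $r\ge1$. Then $T^{2n+1}(p^r)$ is homotopy equivalent to a loop space if and only if $n\mid p-1$, or $r=1$ and $n\mid p(p-1)$.
\end{theorem}

\begin{remark}
The space $T^{55}(3)$, which is homotopy associative by \cite{Am}, is therefore not a loop space. On the other hand $T^5(3^r)$ and $T^{13}(3)$ are loop spaces, although $2$ and $6$ are not powers of $3$. So the restrictions on homotopy associativity in \cite[Theorem A.2]{G} and \cite{Am} cannot apply to every multiplication. In the classifying spaces of these examples $\mathcal P^n$ acts on the bottom class $x$ as a multiple of $\mathcal P^{n/2}\mathcal P^{n/2}$, passing through $x^2$, and no Kervaire invariant element is forced. We do not use those restrictions.
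\end{remark}

\section{The Proof of Theorem \ref{main}}

We first prove the recognition theorem. We then compute the classifying map $X\to BS^3$ of the bundle $K\to X$ on the bottom Moore space of $X$. This calculation separates the exceptional groups from the rest, and the three parts of the theorem are treated in turn.

Let $P^m(p^s)=S^{m-1}\cup_{p^s}e^m$ and $\pi_m(Z;\Z/p^s)=[P^m(p^s),Z]$. We recall two facts from \cite{N2}. For $m\ge4$,
\begin{equation}\label{uct}
\pi_m(Z;\Z/p^s)\cong(\pi_m(Z)\otimes\Z/p^s)\oplus\operatorname{Tor}(\pi_{m-1}(Z),\Z/p^s),
\end{equation}
and for $l,m\ge2$ we have $P^l(p^s)\wedge P^m(p^s)\simeq P^{l+m}(p^s)\vee P^{l+m-1}(p^s)$. Let $\rho\colon P^m(p^s)\to P^m(p^{s+1})$ be the map of degree $p$ on the bottom cell and degree $1$ on the top cell.

Write $S^{2n+1}\{p^r\}$ for the fibre of the degree $p^r$ map and $W_n$ for the fibre of $E^2$. We use the following results on $T=T^{2n+1}(p^r)$.
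\begin{enumerate}[label=(T\arabic*)]
\item $T$ is an $H$-space with Pontryagin ring $\Lambda(u_{2n-1})\otimes\F_p[v_{2n}]$, and there is a homotopy fibration $W_n\to T\to\Omega S^{2n+1}\{p^r\}$ \cite{GT}.
\item Any $H$-space which can take the place of $T$ in a fibration sequence \eqref{anick}, with $E^2\circ\varphi$ the $p^r$-th power map, is homotopy equivalent to $T$ (\cite[4.9]{GT}; see also \cite[Proposition 1.4]{G}).
\item The $p^r$-th power map on $\Omega S^{2n+1}\{p^r\}$ is null homotopic \cite{N1}. If $p\ge5$, the same holds for a suitable multiplication on $T$ \cite[Theorem A and Corollary D]{G}.
\end{enumerate}

\subsection{Recognizing Anick spaces}

Let $n\ge2$ and put $s_j=r+\nu(j)$. A simply connected space $Y$ of finite type is a \emph{cohomology Anick space of type $(n,r)$} if
\begin{enumerate}[label=(A\arabic*)]
\item $\widetilde H^m(Y;\Zp)$ is cyclic of order $p^{s_j}$ for $m=2nj$, with generator $x_j$ say, and is zero for all other $m$;
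\item $x_1x_j$ has order $p^r$ for all $j\ge1$.
\end{enumerate}
The Gysin sequence of \eqref{anick} gives $H^*(T;\Zp)\cong\Gamma[x]/(p^rx)$, so $T$ is an example. Given (A1), condition (A2) is equivalent to
\begin{enumerate}
\item[(A2$'$)] $H^{2n-1}(Y)\cdot H^{2nj}(Y)\ne0$ for all $j\ge1$.
\end{enumerate}
Indeed, the Bockstein $\delta$ embeds $H^{2nj-1}(Y;\Z/p^r)\cong\Z/p^r$ in $H^{2nj}(Y;\Zp)$. If $\delta y=x_1$, then $x_1x_j=\delta(yx_j)$ has order $p^r$ exactly when $yx_j$ is a generator, that is, nonzero mod $p$.

A homology decomposition presents such a $Y$ as the union of its $2nj$-skeleta
\[ Y_1=P^{2n}(p^r),\qquad Y_j=Y_{j-1}\cup_{\gamma_j}CP^{2nj-1}(p^{s_j}). \]
We put $Y_\infty=Y$. The form of atomicity we need is the following.

\begin{lemma}\label{atomic}
Let $Y$ be a cohomology Anick space of type $(n,r)$, let $Y'$ be either another one or $\Omega S^{2n+1}$, and let $1\le j\le\infty$. If $g\colon Y_j\to Y'$ is onto on $H^{2n}(-;\Zp)$, then it is onto on $H^*(-;\Zp)$. In the first case it gives an equivalence $Y_j\simeq Y'_j$.
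\end{lemma}

\begin{proof}
Generators $x'_i$ of $H^{2ni}(Y';\Zp)$ satisfy $x'_1x'_{i-1}=c_ix'_i$ with $\nu(c_i)=\nu(i)$. Suppose that $i\le j$ and that $g^*x'_1$ and $g^*x'_{i-1}$ are generators. By (A2), $c_ig^*x'_i$ has order $p^r$. So $g^*x'_i$ has order $p^{s_i}$ and is a generator. The last statement follows by cellular approximation and Whitehead's theorem.
\end{proof}

Call a class in $H_m(Z)$ \emph{$p^t$-spherical} if it is the image of the top class under a map $P^m(p^t)\to Z$. By composing with $\rho$, it is then $p^{t'}$-spherical for $1\le t'\le t$. Every reduced class in a wedge of mod $p^t$ Moore spaces is $p^t$-spherical. The next two lemmas adapt the divisibility arguments for attaching maps in \cite{AG,GT}.

\begin{lemma}\label{divisible}
Let $1\le t\le s$ and $m\ge6$. Let $\phi\colon P^m(p^t)\to P^m(p^s)$ and $\phi'\colon P^{m-1}(p^t)\to P^m(p^s)$ be nonzero on $H_m$ and $H_{m-1}$ respectively. If $\alpha\in\pi_m(Z;\Z/p^s)$ and both $\alpha\phi$ and $\alpha\phi'$ are null homotopic, then $\alpha$ is divisible by $p^t$.
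\end{lemma}

\begin{proof}
There is a homotopy cofibration
\[ P^m(p^t)\vee P^{m-1}(p^t)\longrightarrow P^m(p^s)\stackrel{p^t}{\longrightarrow}P^m(p^s) \]
(see \cite[Section 1.5]{G}), whose first map is onto in homology. The groups $[P^m(p^t),P^m(p^s)]$ and $[P^{m-1}(p^t),P^m(p^s)]$ are cyclic of order $p^t$, and an element which is nonzero in homology is a generator. Hence the components of the first map are unit multiples of $\phi$ and $\phi'$, and $\alpha$ factors through the second map.
\end{proof}

\begin{lemma}\label{extension}
Let $Y$ be a cohomology Anick space of type $(n,r)$, and let $j\ge2$ and $1\le t\le r$. Suppose that the classes in $H_{2nj}(\Sigma Y)$ and $H_{2nj+1}(\Sigma Y)$ are $p^t$-spherical. Then $\Sigma\gamma_j$ is divisible by $p^t$. If $Z$ is an $H$-space with $p^t\cdot\pi_{2nj-1}(Z;\Z/p^{s_j})=0$, then every map $Y_{j-1}\to Z$ extends over $Y_j$.
\end{lemma}

\begin{proof}
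Put $M=P^{2nj}(p^{s_j})$, so that $\Sigma Y_j$ is the cofibre of $\Sigma\gamma_j\colon M\to\Sigma Y_{j-1}$. Let $Q$ be $P^{2nj}(p^t)$ or $P^{2nj-1}(p^t)$. As $\Sigma Y_{j-1}$ is $3$-connected, the Blakers--Massey theorem gives an exact sequence
\[ [\Sigma Q,\Sigma Y_j]\longrightarrow[\Sigma Q,\Sigma M]\cong[Q,M]\xrightarrow{(\Sigma\gamma_j)_*}[Q,\Sigma Y_{j-1}]. \]
The maps $\Sigma Q\to\Sigma Y$ provided by the hypothesis compress into $\Sigma Y_j$. Their images in $[Q,M]$ are maps $\phi,\phi'$ as in Lemma \ref{divisible} which are annihilated by $\Sigma\gamma_j$. So $\Sigma\gamma_j$ is divisible by $p^t$.

Since $Z$ is a retract of $\Omega\Sigma Z$, a map $g\colon Y_{j-1}\to Z$ factors through $\Omega\Sigma Y_{j-1}$. Thus $g\gamma_j$ is the image of the adjoint of $\Sigma\gamma_j$ under a homomorphism. It is therefore divisible by $p^t$, and so vanishes.
\end{proof}

Spherical classes will be produced by an action. Let $\sigma$ denote the suspension isomorphism.

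\begin{lemma}\label{action}
Let $Y$ be $2$-connected, let $\theta\colon G\times Y\to Y$ be a map, and let $g\in H_l(G)$ and $y\in H_m(Y)$ with $l,m>0$. If $\sigma^2g$ and $\sigma y$ are $p^t$-spherical in $\Sigma^2G$ and $\Sigma Y$, then $\sigma\theta_*(g\otimes y)$ is $p^t$-spherical in $\Sigma Y$.
\end{lemma}

\begin{proof}
We may assume that $m\ge3$. Representing maps for the two classes, and the Hopf construction on $\theta$, give a composite
\[ P^{l+2}(p^t)\wedge P^{m-1}(p^t)\to\Sigma^2G\wedge P^{m-1}(p^t)=G\wedge P^{m+1}(p^t)\to G\wedge\Sigma Y\to\Sigma Y. \]
It takes the top class to $\pm\sigma\theta_*(g\otimes y)$, and its source is a wedge of mod $p^t$ Moore spaces.
\end{proof}

\begin{theorem}\label{recognition}
Let $Y$ be a cohomology Anick space of type $(n,r)$. Assume that $p\ge5$ or that $Y$ is an $H$-space. Then $Y\simeq T^{2n+1}(p^r)$ if and only if every class in $\widetilde H_*(\Sigma Y)$ is $p^r$-spherical.
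\end{theorem}

\begin{proof}
The condition holds for $T$ by (T1) and Lemma \ref{action}, since $u$ and $v$ lie on $T_1=P^{2n}(p^r)$. Conversely, suppose that it holds for $Y$. If $p\ge5$, then by (T3) and Lemma \ref{extension} the inclusion $Y_1=T_1\to T$ extends to a map $Y\to T$. This is an equivalence by Lemma \ref{atomic}.

For any odd $p$, the same reasoning extends the inclusion of the bottom Moore space to a map $g\colon Y\to\Omega S^{2n+1}\{p^r\}$. Let $q$ be its composite with the projection to $\Omega S^{2n+1}$. By Lemma \ref{atomic} and (A2$'$), $q^*$ makes $H^*(Y)$ a free $H^*(\Omega S^{2n+1})$-module on generators of degrees $0$ and $2n-1$. The Eilenberg--Moore spectral sequence then shows that the fibre of $q$ is $S^{2n-1}$.

Since $g$ is an isomorphism on $\pi_{2n-1}$, the map of fibres $S^{2n-1}\to\Omega^2S^{2n+1}$ which it induces has degree prime to $p$. After reparametrizing the sphere, this map is $E^2$. Comparing connecting maps, we see that the connecting map $\varphi$ of $q$ satisfies $E^2\circ\varphi\simeq p^r$. If $Y$ is an $H$-space, (T2) now applies.
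\end{proof}

\subsection{The bottom Moore space of $K/S^3$}

We recall the Schubert calculus of $K$ from \cite{K1} and \cite[Section 10]{K2}. Let $\mathbb T$ be the maximal torus and $\omega_1,\omega_2$ the fundamental weights, so that the simple roots are $2\omega_1-b\omega_2$ and $2\omega_2-a\omega_1$. Put $L=S^3\cdot\mathbb T$ and $F=K/L$. Then $X\to F$ is a circle bundle with Euler class $\omega=\omega_2$. The space $F$ has one cell in each even dimension. Its Schubert classes $\delta_m\in H^{2m}(F;\Zp)$ satisfy $\omega\delta_{m-1}=d_m\delta_m$, where
\[ d_0=0,\quad d_1=1,\quad d_{m+1}=\begin{cases}ad_m-d_{m-1}&m\text{ odd},\\ bd_m-d_{m-1}&m\text{ even}.\end{cases} \]
Apart from a factor $a$ when $m$ is even, the $d_m$ are Lehmer numbers. With $k$ and $r$ as in \eqref{HK}, their valuations for $m\ge1$ are (see \cite{K2,Le})
\begin{equation}\label{val}
\nu(d_m)=0\ \text{ if }k\nmid m,\qquad\nu(d_{kj})=r+\nu(j).
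\end{equation}
When $k=2p$ one has $r=1$, unless $p=3$ and $ab\equiv3\pmod9$.

The Gysin sequence gives $H^*(X;\Zp)=H^*(F;\Zp)/(\omega)$, so (A1) holds with $n=k$. Also
\[ \delta_k\delta_{k(j-1)}=\frac{d_{kj}d_{kj-1}\cdots d_{kj-k+1}}{d_kd_{k-1}\cdots d_1}\,\delta_{kj}, \]
and by \eqref{val} the coefficient has valuation $\nu(j)$. This is (A2). Hence $X$ is a cohomology Anick space of type $(k,r)$.

Let $f\colon X\to BS^3$ classify the bundle $K\to X$. Let $V$ be the complex plane bundle over $F$ given by the representation of $L$ with weights $\omega_1$ and $b\omega_2-\omega_1$. Its pullback to $X$ is $f^*$ of the standard bundle. The form $a\omega_1^2-ab\omega_1\omega_2+b\omega_2^2$ is invariant under the Weyl group, so it vanishes in $H^4(K/\mathbb T;\Zp)$. Therefore
\begin{equation}\label{chern}
c_1(V)=b\omega,\qquad c_2(V)=(b/a)\omega^2=b\delta_2.
\end{equation}
Since $H^4(X;\Zp)=\Zp/a$ and $\nu(a)\le\nu(b)$, we get $f^*c_2=0$. So $H_*(X)$ is the quotient of \eqref{HK} by the ideal generated by $z_3$. As a module over $H_*(K)$, it has the vector space basis $v^j\cdot1$, $v^j\cdot u$ for $j\ge0$.

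We will use Toda's calculation \cite{To} that for $3<m<6p-5$,
\begin{equation}\label{S3}
\pi_m(S^3)\cong\Z/p\ \text{ if }m=2p,\ 4p-3,\ 4p-2,\qquad\pi_m(S^3)=0\ \text{ otherwise}.
\end{equation}
For $k=p+1$ or $2p$ and any $t\ge1$, it follows that restriction to the bottom cell is an isomorphism
\begin{equation}\label{bottom}
[P^{2k}(p^t),BS^3]\cong\pi_{2k-1}(BS^3)\cong\Z/p.
\end{equation}
Write $KU$ for $p$-local complex $K$-theory in degree zero. Let $c\in\KU(BS^3)$ be the reduced class of the standard bundle, and put $\xi=f^*c$.

\begin{lemma}\label{moore}
If $K$ is exceptional, then $\xi$ restricts to a nonzero element of $\KU(X_1)$. If $K$ is not exceptional, then $f|_{X_1}$ is null homotopic.
\end{lemma}

\begin{proof}
By \eqref{chern}, the Chern roots of $V$ are $\lambda_\pm\omega$, where $\lambda_\pm$ are the roots of the polynomial $t^2-bt+b/a\in\Zp[t]$. Let $\eta$ be the reduced class of the line bundle with Euler class $\omega$. Comparing Chern characters gives, rationally on each skeleton of $F$,
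\[ [V]=\sum_m e_m\eta^m,\qquad e_m=\binom{\lambda_+}{m}+\binom{\lambda_-}{m}\in\mathbb Q. \]
By \eqref{val}, the $K$-theory of the $2k$-skeleton of $F$ has a basis $1,\eta,\dots,\eta^{k-1},\epsilon$, where $\epsilon$ comes from the top cell and $\eta^k=d_1\cdots d_k\,\epsilon$. The map $X_1\to F$ lands in this skeleton. It pulls $\eta$ back to zero and $\epsilon$ back to a generator of $\KU(X_1)\cong\Z/p^r$. As $\nu(d_1\cdots d_k)=r$, we conclude that
\[ \xi|_{X_1}\ne0\iff\nu(e_k)<0. \]
Put $N_i=\lambda_+^i+\lambda_-^i\in\Zp$. Then $k!\,e_k$ is obtained from $t(t-1)\cdots(t-k+1)$ by replacing each $t^i$ with $N_i$.

Suppose that $k=p+1$. The roots of $t^2-(ab-2)t+1$ have order $p+1$, so they do not lie in $\F_p$, and $ab(ab-4)$ is a nonresidue mod $p$. Hence so is $(\lambda_+-\lambda_-)^2=ab(ab-4)/a^2$, and the Frobenius interchanges $\lambda_+$ and $\lambda_-$ mod $p$. Since $t(t-1)\cdots(t-p)\equiv t^{p+1}-t^2$, we obtain
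\[ (p+1)!\,e_{p+1}\equiv N_{p+1}-N_2\equiv-(\lambda_+-\lambda_-)^2\not\equiv0\pmod p. \]
So $\nu(e_k)=-1$.

Suppose that $k=2p$, so that $p\mid b$ and $p\nmid a$. Then $N_1=b$, $N_2=b^2-2b/a$, and $b^2\mid N_i$ for $i\ge3$. The polynomial $t(t-1)\cdots(t-2p+1)$ has no constant term and is congruent to $(t^p-t)^2$ mod $p$. Therefore $(2p)!\,e_{2p}\equiv-2b/a\pmod{pb}$, and $\nu(e_k)=\nu(b)-2$. This proves the first statement.

It also shows that $\xi|_{X_1}=0$ when $k=2p$ and $p^2\mid b$. In that case $r=1$. The homomorphism $[P^{4p}(p),BS^3]\to\KU(P^{4p}(p))$ given by pulling back $c$ is nonzero, by the first statement applied to $K(2,p)$. By \eqref{bottom} it is injective, so $f|_{X_1}$ is null homotopic.

In the remaining cases $k\le p$. If $k\ge3$, then $[X_1,BS^3]=0$ by \eqref{S3}. If $k=2$, then $f|_{X_1}$ is determined by $f^*c_2$, which is zero.
\end{proof}

\subsection{The three cases}

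In this subsection $T=T^{2k+1}(p^r)$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $K$ is exceptional, then by Lemma \ref{moore} and \eqref{bottom} the boundary map $\pi_{2k-1}(X)\to\pi_{2k-2}(S^3)\cong\Z/p$ is onto. Hence $\pi_{2k-2}(K)=0$, and $S^3$ is not a retract of $K$.

Now suppose that $K$ is not exceptional. By Lemma \ref{moore}, the inclusion of $P=X_1$ lifts to a map $h\colon P\to K$. We show by induction that $f|_{X_j}$ is null homotopic. If $f|_{X_{j-1}}$ is null homotopic, then $f|_{X_j}$ factors as
\[ X_j\longrightarrow X_j/X_{j-1}=P^{2kj}(p^{s_j})\stackrel{\alpha}{\longrightarrow}BS^3. \]
Multiply $j$ copies of $h$ and project to $X$. A cellular approximation of this map takes $P^{\times j}$ to $X_j$ and the fat wedge $R\subset P^{\times j}$ to $X_{j-1}$. It induces a map $\mu\colon P^{\wedge j}\to P^{2kj}(p^{s_j})$, which is onto in homology because $v^j\cdot1$ and $v^{j-1}\cdot u$ are nonzero.

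Since $P^{\times j}\to X$ lifts to $K$, the map $\alpha\mu$ becomes null homotopic on $P^{\times j}$. So it factors through the connecting map $P^{\wedge j}\to\Sigma R$. This connecting map is null homotopic, as $\Sigma R\to\Sigma P^{\times j}$ has a left inverse. Thus $\alpha\mu\simeq*$. Now $P^{\wedge j}$ is a wedge of mod $p^r$ Moore spaces, so Lemma \ref{divisible} shows that $\alpha$ is divisible by $p^r$. By Selick's theorem \cite{S1}, $p$ annihilates $\pi_m(S^3)$ for $m>3$. Hence $\alpha=0$ by \eqref{uct}, which completes the induction.

The groups $[\Sigma X_j,BS^3]$ are finite, so there is no $\lim^1$ term and $f$ is null homotopic. Therefore $K\simeq S^3\times X$, and $X$ is an $H$-space. The map $h$ shows that $v\in H_{2k}(K)$ is $p^r$-spherical. By Lemma \ref{action}, applied to the action of $K$ on $X$, every class in $\widetilde H_*(\Sigma X)$ is $p^r$-spherical. Theorem \ref{recognition} gives $X\simeq T$.
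\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Here $r=1$. For $2\le j<p$ the suspended attaching map $\Sigma\gamma_j$ of $T$ is divisible by $p$, by Theorem \ref{recognition} and Lemma \ref{extension}. It is defined on a mod $p$ Moore space, so it is null homotopic. Thus $\Sigma T_{p-1}$ is a wedge of mod $p$ Moore spaces.

Suppose that $X$ is stably equivalent to $T$. Then $X_{p-1}$ is stably a wedge of mod $p$ Moore spaces. So $\KU(X_{p-1})$ is annihilated by $p$, and the Adams operation $\psi^{p+1}$, which is stable at $p$, acts on it as the identity.

Write $c=\ell+\ell^{-1}-2$ by the splitting principle. Then $\psi^{p+1}c-c$ is a polynomial in $c$ with integer coefficients and no constant term, and
\[ \psi^{p+1}c-c=(\ell^p-1)(\ell^{p+2}-1)\ell^{-p-1}\equiv2c^{(p+1)/2}\pmod{(p,\,c^{(p+3)/2})}. \]
Pulling back along $f$ and using that $\xi$ is nilpotent on $X_{p-1}$, we find that $\xi^{(p+1)/2}=0$ in $\KU(X_{p-1})$.

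However, the Atiyah--Hirzebruch spectral sequence of $X_{p-1}$ collapses, and by Lemma \ref{moore} the class $\xi$ is detected by a generator $x_1$ of $H^{2k}(X;\Zp)\cong\Z/p$. Since $(p+1)/2\le p-1$, condition (A2) shows that $x_1^{(p+1)/2}\ne0$ in $H^*(X_{p-1};\Zp)$. This is a contradiction.
\end{proof}

In the last case the bottom Moore space does not lift to $K$, and $v$ is only $p^{r-1}$-spherical. This is enough to identify $X_p$. We then recover the missing power of $p$ on the class $v^p$, by a homotopy version of the fact that a $p$-th power survives one more page of a Bockstein spectral sequence when commutators vanish (compare \cite{B,CMN}).

\begin{proof}[Proof of Theorem \ref{main}(c)]
Since $p\ge5$ and $r\ge2$, we have $k=p+1$. Put $Q=P^{2k}(p^{r-1})$. By \eqref{bottom}, the composite of $\rho\colon Q\to X_1$ with $f$ is null homotopic. So $\rho$ lifts to a map $h\colon Q\to K$, which we may assume takes the top class to $v$. By Lemma \ref{action}, every class in $\widetilde H_*(\Sigma X)$ is $p^{r-1}$-spherical, and in particular $p$-spherical.

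\emph{Step 1: $X_p\simeq T_p$.} Through dimension $2kp$ the space $W_k$ agrees with $P^{2kp-2}(p)$, so $\pi_m(W_k)=0$ if $m<2kp$ and $m\ne2kp-3$. The groups $\pi_i(S^{2k+1})$ are stable for $i\le2kp+1$. Hence (T1) gives
\begin{equation}\label{order}
|\pi_m(T)|\le|\pi^S_{m-2k}|\cdot|\pi^S_{m-2k+1}|\qquad(2k<m<2kp,\ m\ne2kp-3).
\end{equation}
Put $q=2p-2$. In positive degrees up to $2k(p-1)=2p^2-2$, the nonzero stable stems are as follows \cite{To,R}. They are $\Z/p$ in the degrees $qi-1$ with $i\ne p$, $\Z/p^2$ in degree $qp-1$, and $\Z/p$ in the degrees $qp-2$ and $2p^2-5$. The last three degrees are congruent to $3$, $2$ and $-3$ mod $2k$.

It follows that for $2\le j\le p$ and $N=2k(j-1)$ we have $\pi_N^S=\pi_{N-2}^S=0$ and $|\pi^S_{N-1}|\le p$. By \eqref{order}, the groups $\pi_{2kj-1}(T)$ and $\pi_{2kj-2}(T)$ have order at most $p$. So $p\cdot\pi_{2kj-1}(T;\Z/p^{s_j})=0$ by \eqref{uct}. Lemma \ref{extension} with $t=1$ extends $X_1\to T$ over $X_p$, and Lemma \ref{atomic} gives $X_p\simeq T_p$. In particular, every class in $\widetilde H_*(\Sigma X_p)$ is $p^r$-spherical.

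\emph{Step 2: $h$ commutes with itself.} Let $4k-2\le m\le4k$. The stable stems vanish in degrees $2p$ through $2p+3$, because $2p+3<2q-1$. So $\pi_m(X)\cong\pi_m(T)=0$ by Step 1 and \eqref{order}. Also $\pi_m(S^3)=0$ by \eqref{S3}, because $4p+4<6p-5$. Thus $\pi_m(K)=0$.

These are the dimensions of the cells of $Q\wedge Q$, so the commutator of $h$ with itself is null homotopic. Consequently the product $\mu\colon Q^{\times p}\to K$ of $p$ copies of $h$ is invariant up to homotopy under permutations of the coordinates.

\emph{Step 3: $\sigma^2v^p$ is $p^r$-spherical in $\Sigma^2K$.} The projections onto smash products give a decomposition
\[ [\Sigma^2Q^{\times p},\Sigma^2K]\cong\bigoplus_{\emptyset\ne I\subset\{1,\dots,p\}}[\Sigma^2Q^{\wedge I},\Sigma^2K] \]
which is compatible with permutations. Let $\bar\mu\colon\Sigma^2Q^{\wedge p}\to\Sigma^2K$ be the top component of $\Sigma^2\mu$. It is invariant under permutations and takes the top class to $\sigma^2v^p$.

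Let $\bar u,\bar v$ be the bottom and top classes of $Q$, and choose $\Delta\colon P^{2kp}(p^{r-1})\to Q^{\wedge p}$ taking the top class to $\bar v^{\otimes p}$. Let $\zeta\in\pi_{2kp-1}(Q^{\wedge p})$ be its restriction to the bottom cell. Up to a unit, the mod $p$ Hurewicz image of $\zeta$ is
\[ \beta^{(r-1)}(\bar v^{\otimes p})=\sum_{\tau\in C_p}\tau_*(\bar u\otimes\bar v^{\otimes(p-1)}), \]
where $C_p$ is the group of cyclic permutations.

The space $Q^{\wedge p}$ is $(2kp-p-1)$-connected, dimension $2kp$ is in its stable range, and the first nonzero positive stem is $2p-3>p$. Hence the Hurewicz map $\pi_{2kp-1}(Q^{\wedge p};\Z/p)\to H_{2kp-1}(Q^{\wedge p})$ is an isomorphism. So the mod $p$ reduction of $\zeta$ equals $\sum_\tau\tau\circ w$ for some $w\in\pi_{2kp-1}(Q^{\wedge p};\Z/p)$. By invariance, the mod $p$ reduction of $\bar\mu\circ\Sigma^2\zeta$ is $p\cdot(\bar\mu\circ\Sigma^2w)=0$.

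This says that $\bar\mu\circ\Sigma^2\Delta\colon P^{2kp+2}(p^{r-1})\to\Sigma^2K$ is divisible by $p$ on the bottom cell. The map $\rho$ is the pushout of the degree $p$ map of the bottom cell. So $\bar\mu\circ\Sigma^2\Delta$ extends along $\rho$ to a map $P^{2kp+2}(p^r)\to\Sigma^2K$, which takes the top class to $\sigma^2v^p$.

\emph{Step 4.} The classes $v^{pi}\cdot y$ with $i\ge0$ and $y\in\widetilde H_*(X_p)$ span $\widetilde H_*(X)$. By Steps 1 and 3 and Lemma \ref{action}, their suspensions are $p^r$-spherical. Theorem \ref{recognition} gives $X\simeq T$.
\end{proof}

\section{Applications}

We now deduce Corollary \ref{cor}, and then use Theorem \ref{recognition} to prove Theorem \ref{loop}.

\subsection{Homotopy types and exponents of Kac--Moody groups}

\begin{proof}[Proof of Corollary \ref{cor}]
The integers $k$ and $r$ can be read off from the integral homology of $K$, and by Theorem \ref{main}(a) they determine its homotopy type. The same theorem gives $\pi_*(K)\cong\pi_*(S^3)\oplus\pi_*(T^{2k+1}(p^r))$. The torsion in the first summand has exponent $p$ \cite{S1}. For $p\ge5$ the second summand is annihilated by $p^r$, by (T3), and it is $\Z/p^r$ in degree $2k-1$.
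\end{proof}

\subsection{Loop structures on Anick spaces}

The classifying spaces in question turn out to be those with
\begin{equation}\label{HB}
H^*(B)\cong\F_p[x_{2n}]\otimes\Lambda(y_{2n+1}),\qquad\beta^{(r)}x=y.
\end{equation}
For $r=1$, Aguad\'e, Broto and Notbohm \cite{ABN} proved Cooke's conjecture that such a space exists if and only if $n\mid p(p-1)$.

We also use the factorization of $\mathcal P^{p^i}$, $i\ge1$, by secondary operations \cite{Li,SY}, in the following form: if $\beta$ and $\mathcal P^1$ act trivially on the cohomology of a space, then so does every Steenrod operation of positive degree. The next lemma is a familiar version of this result.

\begin{lemma}\label{hopf}
If $n\ge2$ and $m>2n$, then no nonzero class in $H_m(\Omega S^{2n+1})$ is $p$-spherical.
\end{lemma}

\begin{proof}
Such a class is primitive, so $m=2np^i$ with $i\ge1$. The $p$-th James--Hopf invariant is onto in homology. Applying it $i-1$ times and replacing $n$ with $np^{i-1}$, we may assume that $i=1$.

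The exact sequence in the proof of Lemma \ref{extension} then shows that the attaching map of the top cell of the James complex $J_p(S^{2n})$ has the form $p\gamma$. The $p$-th power of the bottom integral cohomology class is $p!$ times a generator in $J_p(S^{2n})$, so it is $(p-1)!$ times a generator in $J_{p-1}(S^{2n})\cup_\gamma e^{2np}$. Suspending, and retracting $\Sigma J_{p-1}(S^{2n})$ onto $S^{2n+1}$, gives a two-cell complex on which $\mathcal P^n$ is nonzero. This is impossible for $n\ge2$.
\end{proof}

\begin{proposition}\label{deloop}
Let $n\ge2$ and let $B$ be simply connected and of finite type. Then $\Omega B\simeq T^{2n+1}(p^r)$ if and only if \eqref{HB} holds.
\end{proposition}

\begin{proof}
Assume \eqref{HB}. The Eilenberg--Moore spectral sequence for $H_*(\Omega B)$ has $E^2=\Lambda(u_{2n-1})\otimes\F_p[v_{2n}]$. It collapses, since $u$ and $v$ come from a map $P^{2n}(p^r)\to\Omega B$. So the products $v^j$ and $v^ju$ form a basis of $H_*(\Omega B)$. As $u$ and $v$ are primitive, (A2$'$) holds.

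To check (A1), note that by the formula for the Bockstein of a $p$-th power in cohomology \cite{B}, $\widetilde H_*(B;\Zp)$ consists of a cyclic group of order $p^{s_j}$ in each degree $2nj$. Hence $\Omega B$ is rationally trivial, and $\widetilde H_*(\Omega B;\Zp)$ consists of a finite cyclic group in each degree $2nj-1$.

In positive total degrees, the integral Serre spectral sequence of the path fibration is concentrated in the degrees $2nj$ and $2nj-1$. It converges to zero there and $n\ge2$, so for each $j$ the $E^2$-terms in these two degrees have the same order. Off the axes they consist, respectively, of the groups $\operatorname{Tor}(A,A')$ and $A\otimes A'$ for the same pairs of finite groups $A,A'$. These have equal orders. So $|H_{2nj-1}(\Omega B;\Zp)|=|H_{2nj}(B;\Zp)|=p^{s_j}$, which is (A1). Lemma \ref{action} and Theorem \ref{recognition} now give $\Omega B\simeq T^{2n+1}(p^r)$.

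Conversely, suppose that $\Omega B\simeq T^{2n+1}(p^r)$. We first show that $v^j\ne0$ for the loop multiplication. Let $q\colon\Omega B\to\Omega S^{2n+1}$ be the map in \eqref{anick}, and put $P=P^{2n+1}(p^r)$. Let $\iota\colon P\to B$ be adjoint to the inclusion of the bottom Moore space, and let $\pi\colon P\to S^{2n+1}$ be adjoint to the restriction of $q$ to it. Let $D\colon\Omega P\to\Omega S^{2n+1}$ be the difference of $q\circ\Omega\iota$ and $\Omega\pi$.

By the James splitting, $\Sigma\Omega P\simeq\Sigma M$, where $M$ is the wedge of $P^{2n}(p^r)$ with $2n$-connected mod $p^r$ Moore spaces. So $D$ factors through a loop map $\Omega\Sigma M\to\Omega S^{2n+1}$. The restriction of this loop map to $P^{2n}(p^r)$ is null homotopic, and its restrictions to the other summands of $M$ are zero in reduced homology by Lemma \ref{hopf}. Since $\widetilde H_*(M)$ generates $H_*(\Omega\Sigma M)$, the map $D$ is zero in reduced homology. Therefore $q_*(v^j)=(\Omega\pi)_*(v^j)\ne0$.

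The coproduct now shows that $v^ju\ne0$. The classes $u^2$ and $[u,v]$ are primitive and lie in degrees with no nonzero primitives, so they vanish. Thus $H_*(\Omega B)=\Lambda(u)\otimes\F_p[v]$ as an algebra. The bar spectral sequence for $H^*(B)$ has $E_2=\F_p[x]\otimes\Lambda(y)$ and collapses for degree reasons, which gives \eqref{HB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loop}]
By Proposition \ref{deloop} we must decide when \eqref{HB} is realized. Any realization becomes, after $p$-completion, a simply connected space whose homotopy groups are finite $p$-groups. So for $r=1$ the answer is given by the theorem of \cite{ABN} quoted above.

Let $r\ge2$. If \eqref{HB} holds, then $\beta$ acts trivially on $H^*(B)$ while $\mathcal P^nx=x^p\ne0$. Hence $\mathcal P^1$ acts nontrivially, which for degree reasons forces $n\mid p-1$.

Conversely, let $n\mid p-1$. Choose an integer $\lambda$ of order $n$ mod $p$ with $\nu(\lambda^n-1)=r$, and form the mapping torus of the based self map of $\mathbb CP^\infty$ of degree $\lambda$. By the Wang sequence its cohomology is $\F_p[x_{2n}]\otimes\Lambda(e_1)$, and its integral homology in degree $2n$ is $\Z/p^r$. Collapsing the circle through the base point gives a simply connected space with cohomology $\F_p[x]\otimes\Lambda(xe)$, which realizes \eqref{HB}.
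\end{proof}

\end{document}
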